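\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem*{known}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Outer slices and closed ideals]{Outer slices and closed ideals in analytic Beurling algebras on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\small Abstract}{\small
Let $f$ belong to the polydisc algebra, or to a Beurling algebra $\aA^+_\alpha$ with $0<\alpha_j<1$, and let its zero set be a union of faces. We prove that $f$ generates the ideal of its zero set exactly when its non-zero slices are outer. In two or more variables this fails as soon as one $\alpha_j$ is zero. We also solve Levin's problem on translates in $L^1(\R^n_+)$ for functions with a finite moment of some positive order, and show that the answer is false without such a moment.}

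\section{Introduction}

Throughout, $\D$ is the open unit disc, $\T$ is its boundary and $\aA(\D^n)$ is the polydisc algebra. For a Banach algebra $B\subset\aA(\D^n)$ and $f\in B$ we use the following notation.
\begin{itemize}
\item $I_B(f)$ is the closure of $fB$, and $Z_f$ is the zero set of $f$ in $\overline\D^n$.
\item $I_B(E)$ consists of the elements of $B$ that vanish on $E$.
\item $p(z)=\prod_{j=1}^n(1-z_j)$ and $X=Z_p$. A \emph{face} is a set $X_S=\{z\in\overline\D^n: z_j=1\text{ for }j\in S\}$, with $S\neq\emptyset$.
\item For $\emptyset\ne J\subset\{1,\dots,n\}$ and $w\in\overline\D^{J^c}$, the \emph{slice} $f_{J,w}(\lambda)$ is obtained by putting $z_j=\lambda$ for $j\in J$ and $z_j=w_j$ for $j\notin J$.
\end{itemize}
The question is when $I_B(f)=I_B(Z_f)$. Besides $\aA(\D^n)$ we consider, for $\alpha\in[0,\infty)^n$ and $\omega_\alpha(x)=\prod_j(1+|x_j|)^{\alpha_j}$, the Beurling algebra
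$$\aA^+_\alpha=\Big\{f\in\aA(\D^n):\ \|f\|_\alpha=\sum_\gamma|\widehat f(\gamma)|\,\omega_\alpha(\gamma)<\infty\Big\}.$$
In two variables we write $(z,w)$ for the variable and $(\alpha,\beta)$ for the exponents.

If $n=1$ and $Z_f=\{1\}$, the condition is that $f$ be outer. This is Carleman's theorem for the disc algebra and Kahane's theorem \cite{Kah} for $\aA_\alpha^+$, $\alpha<1$. In two variables, the best results known to us are those of Hedenmalm for the bidisc algebra and of Bouya, El-Fallah and Kellay for Beurling algebras.

\begin{known}[\cite{Hed1,Hed2,BEK}]
Let $B$ be $\aA(\D^2)$, or $\aA^+_{\alpha,\beta}$ with $0\le\alpha<1$ and $0<\beta<1$, and let $f\in B$.
\begin{enumerate}
\item When $Z_f=\{1\}\times\overline\D$, the equality $I_B(f)=I_B(Z_f)$ is equivalent to $f(\cdot,w)$ being outer for every $w\in\overline\D$.
\item When $Z_f=X$ (and $\alpha>0$ in the Beurling case), the equality holds provided that
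\begin{equation}\label{old}
\big|\log|f(z,w)|\big|=o\big(1/\min(|1-z|,|1-w|)\big)\quad\text{as }z\to1\text{ or }w\to1 .
\end{equation}
\end{enumerate}
\end{known}

Condition \eqref{old} bounds $f$ from below at every point close to $X$. This includes the torus, where an outer function may be extremely small along a sequence. We replace \eqref{old} by a necessary and sufficient condition, in every dimension and for all positive exponents. Put $p_B=p$ if $B=\aA(\D^n)$, and $p_B=\prod_j(1-z_j)^{[\alpha_j]+1}$ if $B=\aA^+_\alpha$.

\begin{thm}\label{T1}
Let $B$ be $\aA(\D^n)$, or $\aA^+_\alpha$ with all $\alpha_j>0$. For $f\in B$ with $Z_f\subset X$, the following are equivalent.
\begin{itemize}
\item[(a)] $p_B\in I_B(f)$.
\item[(b)] $f_{J,w}$ is outer for all $J\neq\emptyset$ and all $w\in(\overline\D\setminus\{1\})^{J^c}$.
\item[(c)] $\lim_{r\to1^-}(1-r)\log|f_{J,w}(r)|=0$ for the same $J$ and $w$.
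\end{itemize}
\end{thm}

\begin{cor}
Let $B$ be $\aA(\D^n)$, or $\aA^+_\alpha$ with $0<\alpha_j<1$ for all $j$. Let $Z_f$ be a non-empty union of faces. Then $I_B(f)=I_B(Z_f)$ if and only if every slice of $f$ is outer or identically zero.
\end{cor}

For $n=2$ and $Z_f=X$, the criterion asks that $f(\cdot,w)$ and $f(z,\cdot)$ be outer for $z,w\in\overline\D\setminus\{1\}$, and that $\lambda\mapsto f(\lambda,\lambda)$ be outer. The function $(1-z)(1-w)\exp(-1/(2-z-w))\in\aA(\D^2)$ shows that the last requirement does not follow from the others.

Our second result shows that the exponents must be positive.

\begin{thm}\label{T2}
Let $\alpha\ge0$, $m=[\alpha]+1$ and $0<\varepsilon<1$. There is $u\in\aA(\D^2)$ with $\|u-1\|_\infty\le\varepsilon$ such that $f=(1-z)^mu$ belongs to $\aA^+_{\alpha,0}$ and $I_{\aA^+_{0,0}}(f)$ contains no non-zero polynomial.
\end{thm}

Taking $\alpha<1$ and considering $f$ and $(1-w)f$, we see that both parts of the theorem quoted above are false for $\beta=0$. Regarding $f$ as a function of $n\ge2$ variables, we see that Theorem \ref{T1} holds in $\aA^+_\alpha$ \emph{only} if all $\alpha_j>0$.

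These questions come from a problem of Levin \cite{Lev}. Call $\varphi\in L^1(\R^n_+)$ \emph{cyclic} if its translates by vectors of $\R_+^n$ span a dense subspace. Levin asked for a description of the cyclic functions when $n=2$. The case $n=1$ is Nyman's theorem \cite{Nym}, and partial results for $n=2$ are in \cite{Hed2}. Let $\Pi=\{\re s>0\}$, and let $\widehat\varphi$ be the Laplace transform of $\varphi$.

\begin{thm}\label{T3}
\begin{enumerate}
\item Let $\varphi\in L^1(\R^n_+)$ satisfy $\int|x|^\varepsilon|\varphi(x)|\,dx<\infty$ for some $\varepsilon>0$. Then $\varphi$ is cyclic if and only if $\widehat\varphi$ has no zero in $\overline\Pi^n$ and
$$\lim_{r\to+\infty}r^{-1}\log|\widehat\varphi(s)|=0$$
whenever one or more coordinates of $s$ equal $r$ and the others are fixed in $\overline\Pi$.
\item There is a non-cyclic $\varphi\in L^1(\R_+^2)$ such that
$$|(1+s_1)(1+s_2)\widehat\varphi(s)-1|\le1/2,\qquad s\in\overline\Pi^2 .$$
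\end{enumerate}
\end{thm}

Since $e^{-x_1-x_2}$ is cyclic, the order of magnitude of $\widehat\varphi$ does not determine cyclicity in $L^1(\R^2_+)$. We do not describe the cyclic functions that have no finite moment of positive order.

The proofs in \cite{BEK} estimate a resolvent in $B/I_B(f)$. We instead construct elements of $I_B(f)$, in the spirit of Korenblum's localized outer factors \cite{Kor}. The main tool, built in Section 2, is a cut-off function whose $\db$-derivative is divisible by $f$, and whose size is controlled by values of $f$ with one coordinate inside the disc. Sections 3, 4 and 5 prove the three theorems.

\section{Division and cut-off functions}

In Sections 2 and 3, $B$ is as in Theorem \ref{T1}.

\subsection{An ambient algebra}
If $B=\aA(\D^n)$, let $\cC=C(\overline\D^n)$. If $B=\aA^+_\alpha$, define $\|\cdot\|_\alpha$ for functions on $\T^n$ by the same formula as above, and let $\cC$ consist of the $u\in C(\overline\D^n)$ with
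$$\|u\|=\sup_{r\in[0,1]^n}\|\zeta\mapsto u(r_1\zeta_1,\dots,r_n\zeta_n)\|_\alpha<\infty .$$
In both cases $\cC$ is a Banach algebra, conjugation is an isometry of $\cC$, and $\|u\|_\infty\le\|u\|$. The elements of $\cC$ that are holomorphic in $\D^n$ form $B$, with its own norm.

Let $B_j$ be the subalgebra of functions in $B$ that do not depend on $z_j$, and let $p_j=p/(1-z_j)$. Putting $z_j=\lambda\in\D$ is a contraction from $B$ to $B_j$, and the result depends holomorphically on $\lambda$. Apart from these facts, the proof of (c)$\Rightarrow$(a) uses only the following lemma.

\begin{lem}\label{basic}
There are integers $\nu$ and $k\geq2$ for which the following hold.
\begin{itemize}
\item[(P1)] $\|p\,e^{iu}\|\le C(1+\|u\|)^\nu$ for all real $u\in\cC$.
\item[(P2)] The space $C^k(\overline\D,B_j)$, in the variable $z_j$, embeds continuously in $\cC$.
\item[(P3)] The Cauchy transform $T_ju(z)=\frac1\pi\int_\D u|_{z_j=\xi}\,\frac{dA(\xi)}{z_j-\xi}$ is bounded on $\cC$.
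\item[(P4)] $p_B\in I_B(p^N)$ for every $N\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
For $\aA(\D^n)$ the first three assertions are clear. We prove them for $\aA^+_\alpha$.

(P1). The argument is a variant of those in \cite{ENZ} and \cite[\S2.1]{BEK}. Fix one torus of the family and regard $u$ as a function on $\T^n$. Put $t=1+\|u\|$ and $a=\min_j\alpha_j>0$. Write $u=u'+u''$, where $u'$ is the part of the Fourier series with $\max_j|\gamma_j|\le t^{1/a}$. Then $u'$ is real and $\|u''\|_0\le1$. Each derivative of $p\,e^{iu'}$ is bounded by a polynomial in $t$. By Parseval and Cauchy--Schwarz, so is $\|p\,e^{iu'}\|_\alpha$.

Next, choosing in each coordinate the largest of $l$ summands gives
$$\omega_\alpha(\gamma^1+\dots+\gamma^l)\le l^{|\alpha|}\sum_{S\subset\{1,\dots,l\},\,|S|\le n}\ \prod_{i\in S}\omega_\alpha(\gamma^i),\qquad |\alpha|=\sum_j\alpha_j .$$
Hence $\|(u'')^l\|_\alpha\le l^{|\alpha|}(l+1)^nt^n$ for $l\ge1$, and $\|e^{iu''}\|_\alpha\le Ct^n$.

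(P2). On each circle $|z_j|=r$, the $l$-th Fourier coefficient is $O((1+|l|)^{-k})$ in $B_j$. It suffices to take $k>1+\max_j\alpha_j$.

(P3). For $z_j=r\zeta$ with $\zeta\in\T$ we have $T_ju=\frac{\bar\zeta}\pi\int_\D u|_{z_j=\zeta\xi}\,\frac{dA(\xi)}{r-\xi}$. The norm $\|\cdot\|_\alpha$ is rotation invariant, and $\int_\D|r-\xi|^{-1}dA(\xi)$ is bounded.

(P4). It is enough to treat one variable. Put
$$b_N(z)=\frac1{1+N(1-z)},\qquad\text{so that}\qquad 1-b_N=N(1-z)b_N .$$
Then $\|b_N\|_\infty\le1$ and $\|(1-z)b_N\|_\infty\le2/N$. Summing the geometric series gives $\|b_N\|_\alpha=O(N^\alpha)$. By polynomial division, $(1-z)^mb_N$ is the sum of $(-1/N)^mb_N$ and a polynomial of degree less than $m$ with coefficients $O(1/N)$. Therefore
\begin{equation}\label{bN}
\|(1-z)^mb_N\|_\alpha\to0\qquad(m>\alpha\ge0).
\end{equation}
In both algebras, $p_B=\lim p_B(1-b_N)$ thus lies in $I_B((1-z)p_B)$. Iterating proves (P4).
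\end{proof}

\subsection{Division and the $\db$-equation}
The first lemma is the classical passage from polynomial growth to a smooth functional calculus.

\begin{lem}\label{div}
There are an integer $K$ and a bounded continuous map $(a,b)\mapsto\Theta(a,b)\in\cC$, defined for $a,b$ in the unit ball of $B$, such that
$$b\,\Theta(a,b)=p\,a^K\quad\text{at every point where }|a|\le|b|.$$
In particular, if $|a|\le|b|$ everywhere and $b$ has no zero in $\D^n$, then $pa^K/b=\Theta(a,b)\in B$. If moreover $a,b\in B_j$, then $p_ja^K/b\in B_j$, with the same bound and continuity.
\end{lem}

\begin{proof}
Fix $\eta\in C^\infty(\R)$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. Let $K=\nu+7$. The function $\eta(|x/y|^2-1)\,x^K/y$, extended by $0$ for $y=0$, is smooth on $\C^2\setminus\{0\}$ and homogeneous of degree $K-1$. So it is of class $C^{K-2}$. Let $\Phi\in C_c^{K-2}(\C^2)$ agree with it on $\overline\D^2$. Identifying $\C^2$ with $\R^4$, put
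$$\Theta(a,b)=p\,\Phi(a,b)=\int_{\R^4}\widehat\Phi(\xi)\,p\,e^{i\langle\xi,(a,b)\rangle}\,d\xi .$$
By (P1), the integrand has norm $O((1+|\xi|)^{-5})$ in $\cC$. This gives the bound and the continuity. For the last assertion, put $z_j=0$.
\end{proof}

For $S\subset\{1,\dots,n\}$, write $\db_S=\prod_{j\in S}\partial/\partial\bar z_j$ and $T_S=\prod_{j\in S}T_j$. As in \cite[\S2.2]{BEK}, we make a function holomorphic by means of Cauchy transforms in each variable.

\begin{lem}\label{dbar}
Let $f\in B$ have no zero in $\D^n$, and let $G\in\cC$. Suppose that for every $S\ne\emptyset$ we have $\db_SG=fu_S$ in $\D^n$, with $u_S\in\cC$. Then there is $u\in\cC$ such that $G+fu\in B$ and $\|u\|\le C\max_S\|u_S\|$.
\end{lem}

\begin{proof}
Put $u=\sum_{S\ne\emptyset}(-1)^{|S|}T_Su_S$ and $u_\emptyset=G/f$. The norm estimate is (P3). If $j\notin S$, then $\db_ju_S=u_{S\cup\{j\}}$, and so, as distributions,
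$$\db_jT_Su_S=T_Su_{S\cup\{j\}}=\db_jT_{S\cup\{j\}}u_{S\cup\{j\}} .$$
The terms of $\db_j(u_\emptyset+u)$ therefore cancel in pairs. Thus $G/f+u$ is holomorphic in $\D^n$.
\end{proof}

\subsection{Cut-off functions}
The constants in the next lemma do not depend on how small $F$ is near the imaginary axis. Damping a function at the points where a curve crosses the boundary is a device familiar from Levinson's theorem \cite{Lvn}. Here the damping factor is made from $F$ itself.

\begin{lem}\label{cut}
Let $0<R_1<R_2$. There are an integer $M$ and a constant $C$ with the following property. Let $F:\Pi\to B_j$ be holomorphic, with $\|F(s)\|\le1$ and with $F(s)$ zero-free in $\D^n$ for each $s$. Put $a=F(1)$. Then there are $V,W\in C^k(\overline\Pi,B_j)$, of norm at most $C$, such that $\db V=FW$ in $\Pi$ and
$$V=W=0\ \text{ for }|s|\le R_1,\qquad V=p_j^2a^M,\ W=0\ \text{ for }|s|\ge R_2 .$$
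\end{lem}

\begin{proof}
All constants in this proof are independent of $F$. Choose $R_1<\rho_1<\rho_2<R_2$. Let $E=\{\pm i\rho_1,\pm i\rho_2\}$ and $\delta(s)=\operatorname{dist}(s,E)$. For $\zeta\in E$ put
$$\psi_\zeta(s)=\zeta+\frac{s-\zeta}{1+s-\zeta},\qquad\text{so that}\qquad\re\psi_\zeta(s)=\frac{\re s+|s-\zeta|^2}{|1+s-\zeta|^2}.$$
The function $P(s)=\prod_{\zeta\in E}F(\psi_\zeta(s))$ is holomorphic, with $\|P\|\le1$, on
$$\Omega=\{s:\ \re s>-1,\ \re\psi_\zeta(s)>0\text{ for all }\zeta\in E\}.$$
For $s\in\overline\Pi\setminus E$ with $|s|\le R_2$, the set $\Omega$ contains a disc with centre $s$ and radius comparable to $\delta(s)^2$.

\emph{Step 1: a cut-off that is singular on $E$.} Take $\eta$ as in the proof of Lemma \ref{div}, and set
$$\theta(s)=\eta\Big(\frac{\rho_1-|s|}{c\re s}\Big)\,\eta\Big(\frac{|s|-\rho_2}{c\re s}\Big),\qquad s\in\Pi .$$
For small $c>0$, the function $\theta$ equals $1$ for $\rho_1\le|s|\le\rho_2$ and vanishes unless $R_1<|s|<R_2$. Its gradient is supported in the bounded set
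$$\Sigma=\{s\in\Pi:\ \big||s|-\rho_i\big|\le c\re s\ \text{ for }i=1\text{ or }i=2\},$$
on which $\delta(s)\asymp\re s$. Hence $\theta$ is smooth on $\overline\Pi\setminus E$, and its derivatives of order $l$ are $O(\delta^{-l})$.

Let $\Sigma'$ be the union of the open discs with centre $s\in\Sigma$ and radius $\frac12\re s$. Let $s\in\Sigma'$, and let $\zeta$ be a nearest point of $E$. Then $|\psi_\zeta(s)-s|=O(\re s)$ and $\re s=O(\re\psi_\zeta(s))$. So the hyperbolic distance from $s$ to $\psi_\zeta(s)$ is bounded. Apply Harnack's inequality to the non-negative harmonic functions $s\mapsto-\log|F(s)(z)|$, $z\in\D^n$. We obtain an integer $H$ such that
$$|P(s)|^H\le|F(s)|\quad\text{on }\overline\D^n,\qquad s\in\Sigma'.$$
Put $L=HK+2k+2$ and
$$\kappa(s)=p_j\,P(s)^L\prod_{\zeta\in E}(s-\zeta)^L .$$
By Lemma \ref{div}, $\kappa/F$ is a continuous $B_j$-valued function on $\Sigma'$, of norm $O(\delta^L)$. It is holomorphic by Morera's theorem, since point evaluations separate $B_j$.

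By Cauchy's estimates, the derivatives of order $l\le k$ of $\theta\kappa$ and of $(\db\theta)\kappa/F$ are $O(\delta^{L-2l})$ and $O(\delta^{L-l-1})$ respectively. Both functions therefore belong to $C^k(\overline\Pi,B_j)$, with bounded norms.

\emph{Step 2: correction of a smooth cut-off.} Let $\chi$ be a smooth function on $\C$, equal to $0$ near $\{|s|\le\rho_1\}$ and to $1$ near $\{|s|\ge\rho_2\}$. Choose $\chi_0\in C_c^\infty(\Omega)$ equal to $\db\chi$ on $\overline\Pi$. On a fixed neighbourhood of the support of $\chi_0$, the points $\psi_\zeta(s)$ stay in a compact subset of $\Pi$. Harnack's inequality gives $|a|^{H'}\le|P(s)|^L$ there, for some integer $H'$.

Let $M=H'K$. By Lemma \ref{div} again, $p_j^2a^M/\kappa$ is bounded and holomorphic on this neighbourhood, with values in $B_j$. Let $v$ be the Cauchy transform in the plane of $\chi_0\,p_j^2a^M/\kappa$. It is smooth, with bounded $C^k$ norm. Define
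$$V=p_j^2a^M\chi-\theta\kappa v,\qquad W=-v\,(\db\theta)\kappa/F .$$
In $\Pi$ we have $\theta=1$ on the support of $\db\chi$. Hence $\db V=-\kappa v\,\db\theta=FW$. The other properties are clear.
\end{proof}

\section{Proof of Theorem 1}

Fix $J\subset\{1,\dots,n\}$. For $0<d\le1$ we use the coordinates
$$s_j=d\,\frac{1+z_j}{1-z_j}\quad(j\in J),\qquad s_j=\frac{1+z_j}{1-z_j}\quad(j\notin J).$$
For $R\ge1$ put
$$U(R,d)=\{z\in\overline\D^n:\ |s_j|\ge1/R\ \ (j\in J),\quad|s_j|\le R\ \ (j\notin J)\}.$$
All limits below are taken as $d\to0$.

\begin{prop}\label{key}
Let $(f_d)$ be a family in the unit ball of $B$, with no zeros in $\D^n$. Suppose that, for every $R$,
$$d\log|f_d|\to0\quad\text{uniformly on }\{s_j=1\ (j\in J),\ |s_j|\le R\ (j\notin J)\}.$$
Then for every $R$ there are $g_d\in B$ such that $g_d\to p_B$ in $B$ and
\begin{equation}\label{dom}
|g_d|\le e^{o(1/d)}|f_d|\quad\text{on }U(R,d).
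\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. If $J=\emptyset$, which includes the case $n=0$ and $B=\C$, take $g_d=p_B$.

Assume now that $J\neq\emptyset$. The limits of convergent families satisfying \eqref{dom} form an ideal of $B$, which is closed by a diagonal argument. By (P4), it suffices to show that this ideal contains a divisor of a power of $p$. We omit the index $d$ on auxiliary functions.

\emph{Step 1: the cut-offs.} Let $a_j\in B_j$ be $f_d$ with $s_j=1$. Apply Lemma \ref{cut} to $f_d$, viewed as a function of $s_j$. For $j\in J$, use the radii $1/(2R)$ and $1/R$. For $j\notin J$, use the radii $R$ and $2R$, and replace $(V,W)$ by $(p_j^2a_j^M-V,-W)$. After multiplying by powers of $a_j$, we may assume that $M$ is the same for all $j$.

Return to the variable $z_j$. On the annuli involved, each derivative of $z_j\mapsto s_j$ is at most $d^{-O(1)}$. We thus obtain $V_j,W_j\in C^k(\overline\D,B_j)$, of norm at most $d^{-O(1)}$, such that:
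\begin{itemize}
\item $\db_jV_j=f_dW_j$;
\item $V_j=p_j^2a_j^M$ on $U(R,d)$;
\item $V_j=W_j=0$ wherever the $j$-th inequality defining $U(2R,d)$ fails.
\end{itemize}

\emph{Step 2: the induction hypothesis.} The family $a_j$ satisfies the assumption of the proposition in $n-1$ variables, with the set $J\setminus\{j\}$. So there are $g_j\to p_{B_j}$ in $B_j$ and $\Lambda=e^{o(1/d)}$ such that $\|g_j\|\le\Lambda$, and $|g_j|\le\Lambda|a_j|$ on $U(2R,d)$. Put $\Theta_j=\Lambda^{MK}\Theta\big((g_j/\Lambda)^M,a_j^M\big)$. Then
$$\|\Theta_j\|\le e^{o(1/d)},\qquad a_j^M\Theta_j=p\,g_j^{MK}\quad\text{on }U(2R,d).$$

\emph{Step 3: a damping factor.} Fix $i\in J$. For $0<\varepsilon\le1$ put
$$q=(1-z_i)^{2k}e^{-\varepsilon\phi},\qquad\phi=\frac1d\,\frac{s_i}{1+s_i}=\frac{1+z_i}{1-z_i+d(1+z_i)} .$$
We have $\re\phi\ge0$, and the last denominator has modulus at least $\max(|1-z_i|,2d)$. Hence $\phi^{(l)}=O(\max(|1-z_i|,d)^{-l-1})$. It follows that
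$$\|q-(1-z_i)^{2k}\|_{C^k}=O(\varepsilon),\quad\text{uniformly in }d.$$
Where $|s_i|\ge1/(2R)$ we have $\re\phi\ge c/d$, with $c=(1+2R)^{-2}$. So $qV_i$ and $qW_i$ have $C^k$ norm at most $d^{-O(1)}e^{-c\varepsilon/d}$.

\emph{Step 4: the holomorphic correction.} For $S\ne\emptyset$ put
$$G=q\prod_j\Theta_jV_j,\qquad u_S=f_d^{|S|-1}\,q\prod_j\Theta_j\prod_{j\in S}W_j\prod_{j\notin S}V_j .$$
The products of the $V_j$ and $W_j$ vanish off $U(2R,d)$. In $\D^n$ we may therefore replace each $\Theta_j$ in these formulas by the holomorphic function $p\,g_j^{MK}/a_j^M$. Since $V_j$ and $W_j$ are holomorphic in the variables other than $z_j$, we get $\db_SG=f_du_S$.

By (P2), the norms of $G$ and $u_S$ in $\cC$ are at most $e^{o(1/d)}e^{-c\varepsilon/d}$, where the term $o(1/d)$ does not depend on $\varepsilon$. Let $\varepsilon=\varepsilon(d)$ tend to $0$ so slowly that this bound tends to $0$. Lemma \ref{dbar} gives $u\in\cC$ with $G+f_du\in B$ and $\|u\|\to0$. Define
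$$g_d=q\prod_j\big(p\,p_j^2\,g_j^{MK}\big)-(G+f_du)\in B .$$
Then $g_d$ converges in $B$ to a product of powers of the $1-z_j$. On $U(R,d)$, the first term equals $G$, so that $g_d=-f_du$ there. This proves \eqref{dom}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Assume (a). Taking a slice is a bounded homomorphism from $B$ to $\aA(\D)$. For $J$ and $w$ as in (b), it sends $p_B$ to a non-zero multiple of a power of $1-\lambda$. The inner factor of $f_{J,w}$ divides this outer function, so (b) holds.

If (b) holds, then $\log|f_{J,w}|$ is the Poisson integral of an integrable function, which gives (c).

Assume (c), and normalize $f$ so that $\|f\|\le1$. By Harnack's inequality,
$$\frac{1-r}{1+r}\log\frac1{|f_{J,w}(r)|}$$
is a non-increasing function of $r$. It is also continuous in $w$. By Dini's theorem, it tends to $0$ uniformly on compact subsets of $(\overline\D\setminus\{1\})^{J^c}$. Taking $r=(1-d)/(1+d)$, we see that the constant family $f_d=f$ satisfies the hypothesis of Proposition \ref{key} for every $J\neq\emptyset$.

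Fix $\varepsilon>0$, and write $\sigma_j=|1+z_j|/|1-z_j|$. Put $R_{n+1}=1$. Successively for $l=n,\dots,1$, apply the proposition with $R=R_{l+1}$ to all sets $J$ with $l$ elements. Take one sufficiently small $d$ and put $R_l=1/(R_{l+1}d)$. We obtain $R_1\ge\dots\ge R_{n+1}$ and functions $g_J\in B$ such that $\|g_J-p_B\|\le\varepsilon$ and
$$|g_J|\le C_\varepsilon|f|\quad\text{on }\ U_J=\{\sigma_j\ge R_{|J|}\ (j\in J),\ \ \sigma_j\le R_{|J|+1}\ (j\notin J)\}.$$

The sets $U_J$ cover $\{\max_j\sigma_j\ge R_1\}$. Indeed, given such a point, take the largest $l$ for which at least $l$ of the $\sigma_j$ are $\ge R_l$, and let $J$ index the $l$ largest of them. On the compact set $\{\max_j\sigma_j\le R_1\}$, the function $f$ has no zero.

Hence $g=\prod_Jg_J$ satisfies $|g|\le C'_\varepsilon|f|$ on $\overline\D^n$. Lemma \ref{div}, applied to $f$ and a small multiple of $g$, gives $pg^K\in fB$. Letting $\varepsilon\to0$, we find that $p\,p_B^{K(2^n-1)}\in I_B(f)$. Now (P4) yields (a). \qed

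\medskip
\noindent\textbf{Proof of the Corollary.}
Put $p_T=\prod_{j\in T}(1-z_j)$. Let $\mathcal T$ be the family of sets $T$ that meet every $S$ with $X_S\subset Z_f$. These are the sets for which $p_T$ vanishes on $Z_f$. Let $E_j$ be the operation of putting $z_j=1$.

Every $g\in B$ is the sum, over all $T$, of the functions $\prod_{j\in T}(1-E_j)\prod_{j\notin T}E_j\,g$. The term indexed by $T$ lies in $I_B(p_T)$, because polynomials are dense. It is zero if $g\in I_B(Z_f)$ and $T\notin\mathcal T$. Thus $I_B(f)=I_B(Z_f)$ if and only if $p_T\in I_B(f)$ for all $T\in\mathcal T$.

Suppose that this holds and that $f_{J,w}\not\equiv0$. Then $T=J\cup\{j\notin J:w_j\ne1\}$ belongs to $\mathcal T$. The corresponding slice of $p_T$ is outer, and hence so is $f_{J,w}$.

Conversely, suppose that all non-zero slices are outer. We prove that $p_T\in I_B(f)$ by descending induction on $T\in\mathcal T$. The function $f^T=\prod_{j\notin T}E_jf$ depends only on $(z_j)_{j\in T}$, and vanishes only where $p_T$ does. By Theorem \ref{T1}, $p_T\in I_B(f^T)$.

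The function $p_T(f-f^T)$ lies in the closed ideal generated by the $p_{T\cup\{j\}}$, $j\notin T$. By induction it lies in $I_B(f)$. So $p_Tf^T\in I_B(f)$, and then $p_T^2\in I_B(f)$. Finally $p_T\in I_B(f)$, by (P4) in the variables indexed by $T$. \qed

\section{Proof of Theorem 2}

Positivity of the exponents was used only in (P1). Its failure for the Wiener algebra reflects the lack of norm-controlled inversion there; see \cite{Nik}. We exploit this by means of Riesz products.

For a formal Laurent series $\Phi$ with coefficients in a normed algebra, $\|\Phi\|_*$ denotes the supremum of the norms of its coefficients.

\begin{lem}\label{riesz}
Let $N\ge1$ and $0<\delta<1$. Give $\mathcal N=\C[y]/(y^N)$ the $\ell^1$ norm of the coefficients. There are an integer $M$, a polynomial $\mu\in\C[v_1,\dots,v_M]$ and an element $\Psi\in\mathcal N[v_1^{-1},\dots,v_M^{-1}]$ with constant term $1$, such that
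$$\|\mu\|_0=1,\qquad\|\mu\|_\infty\le\delta,\qquad\|(\mu-y)^l\Psi\|_*\le\delta^l\quad(l\ge0).$$
\end{lem}

\begin{proof}
Let $M$ be a large power of $2$. By the Rudin--Shapiro theorem \cite{Rud}, there are signs $\epsilon_c$ with $|\sum_{c=1}^M\epsilon_cv^c|\le\sqrt{2M}$ on $\T$. Put
$$\rho(v)=\frac1M\sum_{c=1}^M\epsilon_cv^c,\qquad\rho^*(v)=\sum_{c=1}^M\epsilon_cv^{-c},$$
$$\mu=\frac1M\sum_{i=1}^M\rho(v_i),\qquad\Psi=\prod_{i=1}^M\big(1+y\rho^*(v_i)\big).$$
Then $\|\mu\|_0=1$, $\|\mu\|_\infty\le\sqrt{2/M}$ and $\|\Psi\|_*=1$. The expression
$$(\rho-y)(1+y\rho^*)=\rho+y(\rho\rho^*-1)-y^2\rho^*$$
has no constant term in $v$, and its coefficients have norm at most $3$.

Consider a monomial $v^\gamma$ with exactly $t$ non-zero exponents. Its coefficient in $(\rho(v_i)-y)\Psi$ is zero if $\gamma_i=0$. Otherwise this coefficient has norm at most $3$ and is divisible by $y^{t-1}$, so it is zero if $t>N$. Averaging over $i$ gives $\|(\mu-y)\Psi\|_*\le3N/M$. Consequently
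$$\|(\mu-y)^l\Psi\|_*\le2^{l-1}\cdot 3N/M,\qquad l\ge1 .$$
For large $M$ this settles the range $1\le l<10N$.

For $l\ge10N$, we bound the coefficients by the supremum over $\T^M$. There $\|\Psi(v)\|\le NM^{2N}$ and $\|(\mu(v)-y)^l\|\le2^l(2/M)^{(l-N)/2}$, since $y^N=0$. The product of these bounds is at most $(4M^{-1/4})^l$, and this is at most $\delta^l$ for large $M$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $\cW\supset\aA^+_{0,0}$ be the Banach algebra of series $g=\sum_{l\ge0}g_l(z)w^l$ with $g_l\in H^\infty(\D)$ and $\|g\|_\cW=\sum_l\|g_l\|_\infty<\infty$. We shall prove the stronger statement that the closure of $f\cW$ contains no non-zero polynomial.

Put $S_t=\exp(-t\frac{1+z}{1-z})$ and $\mathcal R=H^\infty/S_1H^\infty$. The algebra $\cW$ acts on Laurent series in $w$ with bounded coefficients in $\mathcal R$, and $\|g\Phi\|_*\le\|g\|_\cW\|\Phi\|_*$.

By \eqref{bN}, we can choose integers $N_j$ successively so that the functions $\beta_j=b_{N_j}$ satisfy
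\begin{equation}\label{Nj}
\|(1-z)^m\beta_1\cdots\beta_j\|_\alpha\le20^{-j},\qquad j\ge1 .
\end{equation}
Starting from $h_0=\Phi_0=1$, we construct polynomials $\mu_j(w)$ and Laurent polynomials $\Phi_j$ in $w$ over $\mathcal R$. We require that, with $h_j=\beta_j^{-1}(h_{j-1}-\mu_j)\in\C[z,w]$,
\begin{itemize}
\item[(i)] $\|\mu_j\|_0\le10^{j-1}$ and $\|\mu_j\|_\infty\le\varepsilon2^{-j}$;
\item[(ii)] $\|h_j^a\Phi_j\|_*\le10^{ja}$ for all integers $a\ge0$;
\item[(iii)] $\Phi_j-\Phi_{j-1}$ contains only powers $w^l$ with $l\le-j$.
\end{itemize}

\emph{The inductive step.} Write $h=h_{j-1}$, $c=10^{j-1}$, $N=N_j$ and $\sigma=S_{1/N}$. Then $\sigma^N=0$ in $\mathcal R$, and $\|\beta_j^{-1}\|_\infty\le1+2N$. Also $\|\beta_j^{-1}(1-\sigma)\|_\infty\le4$, because $N|1-z|\,|1-\sigma|\le|1+z|$.

Apply Lemma \ref{riesz} with $\delta=\min\big(1/(1+2N),\,\varepsilon2^{-j}/c\big)$. Substitute $y=\sigma h/c$, which is allowed because $\sigma^N=0$. Regard $w,v_1,\dots,v_M$ as independent variables for the moment. For every Laurent polynomial $\Gamma$ in $v$ over $\mathcal N$, property (ii) at stage $j-1$ gives
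$$\|h^a\,\Gamma\,\Phi_{j-1}\|_*\le c^a\|\Gamma\|_* ,$$
where the norm on the right is computed before the substitution. Put
$$\widetilde\Phi=\Psi\Phi_{j-1},\qquad\widetilde h=\beta_j^{-1}(h-c\mu)=\beta_j^{-1}(1-\sigma)h+c\beta_j^{-1}(y-\mu).$$
By the binomial formula,
$$\|\widetilde h^a\widetilde\Phi\|_*\le\sum_{l=0}^a\binom al(4c)^{a-l}\big(c(1+2N)\delta\big)^l\le(5c)^a .$$

Now substitute $v_i=w^{L^i}$, and let $\mu_j$, $h_j$, $\Phi_j$ be the images of $c\mu$, $\widetilde h$, $\widetilde\Phi$. Property (i) is clear. All exponents in $\widetilde h^a\widetilde\Phi$ have modulus at most $D(a+1)$, for some $D$ independent of $a$ and $L$. Counting monomials gives
$$\|h_j^a\Phi_j\|_*\le(2D(a+1)+1)^{M+1}(5c)^a .$$
This is at most $(10c)^a$ for $a\ge a_0$, where $a_0$ does not depend on $L$. For $a<a_0$ and $L>2Da_0$, the substitution keeps distinct monomials distinct, so the bound $(5c)^a$ persists. Thus (ii) holds. The terms of $\Phi_j-\Phi_{j-1}$ have degree at most $D-L$, which gives (iii) for large $L$.

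\emph{Conclusion.} Define
$$u=1-\sum_{j\ge1}\beta_1\cdots\beta_{j-1}\,\mu_j(w),\qquad f=(1-z)^mu .$$
Since $|\beta_j|\le1$, property (i) shows that $u\in\aA(\D^2)$ and $\|u-1\|_\infty\le\varepsilon$. By (i) and \eqref{Nj}, the series for $f$ converges in $\aA^+_{\alpha,0}$. Its partial sums are
$$f^{(j)}=(1-z)^m\beta_1\cdots\beta_j\,h_j .$$
By (ii) and \eqref{Nj}, $\|\Phi_j\|_*\le1$ and $\|f^{(j)}\Phi_j\|_*\le2^{-j}$. Hence $\|f\Phi_j\|_*\to0$.

By (iii), $\Phi_j$ converges coefficientwise to a series $\Phi$ that has constant term $1$ and no positive powers of $w$. We have $\|\Phi\|_*\le1$, and $f\Phi=0$ by dominated convergence. So $g\Phi=0$ for every $g$ in the closure of $f\cW$.

Suppose that such a $g$ is a non-zero polynomial, with leading term $g_l(z)w^l$. The coefficient of $w^l$ in $g\Phi$ is the class of $g_l$ in $\mathcal R$. This class is not zero, since $S_1$ divides no non-zero polynomial. This contradiction ends the proof. \qed

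\section{Proof of Theorem 3}

We identify $\D$ with $\Pi$ by $s=(1+z)/(1-z)$, so that $1-z=2/(1+s)$.

Fix $\alpha$ with all $\alpha_j>0$. Give the function $y\mapsto\int e^{-ix\cdot y}d\tau(x)$ on $\R^n$ the norm $\int\omega_\alpha\,d|\tau|$. In this section $\cC$ denotes the algebra of those $u\in C(\overline\D^n)$ whose restrictions to the planes $s=\sigma+iy$, $\sigma\in[0,\infty)^n$, are uniformly bounded in this norm. It is normed by the supremum over $\sigma$.

Let $B$ be the subalgebra of holomorphic elements of $\cC$, and put $p_B=p$. By the Paley--Wiener theorem, $B$ consists of the Laplace transforms of measures $\tau$ on $[0,\infty)^n$, with $\int\omega_\alpha\,d|\tau|<\infty$, that extend continuously to $\overline\D^n$. The facts listed before Lemma \ref{basic} hold for this pair of algebras.

\begin{lem}\label{half}
Properties \textup{(P1)--(P4)} hold for these algebras.
\end{lem}

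\begin{proof}
(P1). Split the measure at $\max_j|x_j|=t^{1/a}$, as in Lemma \ref{basic}. The estimate of $e^{iu''}$ is unchanged. The function $p$ and each of its derivatives are bounded in $L^2(dy)$, uniformly in $\sigma$. So each derivative of $p\,e^{iu'}$ has $L^2$ norm bounded by a polynomial in $t$. Plancherel and Cauchy--Schwarz finish the estimate.

(P2). Subtract the Taylor polynomial of order one at $z_j=1$. It belongs to $\cC$, since $1-z_j$ and its conjugate do. The remainder and its $y_j$-derivatives of order at most $k$ are $O(|1+s_j|^{-2})$ in $B_j$. Its inverse Fourier transform in $y_j$ is therefore $O((1+|x_j|)^{-k})$, uniformly in $\sigma_j$.

(P3). Write $s=s_j$ and $v(s)=2u(s)/(1+\bar s)^2$. A change of variable gives
$$T_ju(s)=\mathcal Kv(s)-\mathcal Kv(-1),\qquad\mathcal Kv(s)=\frac1\pi\int_\Pi\frac{v(s')}{s-s'}\,dA(s').$$
On $\re s'=\sigma'$, the norm of $v$ is $O((1+\sigma')^{-2}\|u\|)$. For $\sigma\ne\sigma'$, convolution in $y_j$ with $1/(\sigma-\sigma'+iy_j)$ multiplies the underlying measure by a function bounded by $2\pi$. Integrating in $\sigma'$ bounds $\mathcal Kv$ on every line $\re s=\sigma\in\R$, including $\sigma=-1$.

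(P4). The function $(1-z)b_N=2/(s+1+2N)$ has norm $O(1/N)$. The rest of the argument is as before.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
(1) The function $e(x)=e^{-x_1-\dots-x_n}$ has transform $2^{-n}p$. It is cyclic, because linear combinations of its translates give $e\cdot\mathbf 1_Q$ for every box $Q\subset\R^n_+$. Regard $f=\widehat\varphi$ as an element of $\aA(\D^n)$. The conditions in the statement say exactly that $Z_f=X$ and that (c) holds.

Suppose that $\varphi$ is cyclic. Then $p$ is a uniform limit, on $\overline\Pi^n$, of products of $f$ with bounded exponential sums. So $Z_f=X$. Each slice in (b) is outer, as in the proof of (a)$\Rightarrow$(b), and (c) follows.

Conversely, suppose that the conditions hold, and take $\alpha_j=\varepsilon/n$. Then $f\in B$. By Lemma \ref{half}, the proof of (c)$\Rightarrow$(a) applies and gives $p\in I_B(f)$. So $e$ is a limit in $L^1$ of convolutions $\varphi*\tau$, where $\tau$ is a finite measure on $[0,\infty)^n$. Such convolutions lie in the closed span of the translates of $\varphi$. Hence $\varphi$ is cyclic.

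(2) Carry out the construction of Section 4 with $\alpha=0$ and $\varepsilon=1/2$. Each $b_N$ is the transform of a finite measure, and $(1-z)b_N=2/(s+1+2N)$. We may therefore require, in addition to \eqref{Nj}, that $(1-z)\beta_1\cdots\beta_j$ be the transform of a function of norm at most $20^{-j}$ in $L^1(\R_+)$. Then $f=\sum_l\widehat\varphi_l(s)w^l$, with $\sum_l\|\varphi_l\|_1<\infty$. Put
$$\tau_0=\sum_l\varphi_l(x_1)\,dx_1\otimes\delta_l,\qquad\varphi=\tfrac12\,\tau_0*(\delta_0\otimes e^{-x_2}dx_2)\in L^1(\R^2_+).$$
We have $(1+s_1)(1+s_2)\widehat\varphi(s)=u(z,e^{-s_2})$, where $z$ corresponds to $s_1$. This gives the stated inequality.

For a finite measure $\tau$ on $[0,\infty)^2$, define
$$\mathcal L\tau=\int S_{x_1}(z)\,w^{[x_2]}\,d\tau(x)\in\cW .$$
The map $\mathcal L$ is a contraction, and $\mathcal L(\tau_0*\tau)=f\,\mathcal L\tau$. It therefore sends the closed span of the translates of $\varphi$ into the closure of $f\cW$. But it sends $e^{-x_1}\mathbf 1_{[0,1)}(x_2)$ to the polynomial $(1-z)/2$, which is not in that closure. So $\varphi$ is not cyclic. \qed

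\end{document}
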